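\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\title{Hirota Equations to All Orders from the Loop Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

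\begin{document}
\maketitle

\begin{abstract}
Borot and Eynard attached a formal Tau function to a spectral curve, proved that it satisfies Hirota equations up to $o(1/N)$, and conjectured that it does so to all orders. The conjecture was established by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin. We give a short direct proof of the all order statement. At a ramification point, the loop equations show that the span of the wave functions is stable under two operators with commutator~$1$. If a product of wave functions had a residue there, one of these operators would be nilpotent on a non-zero quotient, which is impossible. Hirota equations then follow from the residue theorem. No integrability result is used as an input, not even the Fay identity.

\medskip
\noindent\emph{Key words:} topological recursion; Tau function; Hirota equations; loop equations; Kac--Schwarz operators

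\noindent\emph{Mathematics Subject Classification:} 14H70; 14H42; 37K10
\end{abstract}

\section{Introduction}

The Theta function of a compact Riemann surface obeys the Fay identity \cite{Fay}, and produces solutions of the KP hierarchy \cite{Kri}. If the surface carries two meromorphic functions $X$ and $Y$, the topological recursion \cite{EO} deforms the Theta function into a formal series in a parameter $1/N$, modelled on the expansion of matrix integrals \cite{Eyn,EM}. This article explains why the Fay identity survives the deformation.

\subsection{Goal and earlier work}

Borot and Eynard \cite{BE} proposed this series $\cT[\cS]$ as a Tau function, and defined a spinor kernel $\psi$ from it by Sato's formula. They conjectured the self-replication property
\begin{equation}\label{eq:intro}
\frac1N\,\delta_z\psi(z_1,z_2)=-\psi(z_1,z)\,\psi(z,z_2),
\end{equation}
where $\delta_z$ is the insertion operator, and the equivalent Hirota equations \cite[Conjectures~7.1--7.4]{BE}. Their main result \cite[Proposition~A.1]{BE}, obtained by a long computation with Theta functions, is that \eqref{eq:intro} holds up to $o(1/N)$. Our goal is to prove \eqref{eq:intro} and the Hirota equations to all orders, for all the spectral curves of \cite{BE}, starting from the definition of the recursion.

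The statement itself is known. Guo, Ji and Zhang \cite{GJZ} obtained KP integrability when $X$ has a single pole, and Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin gave two proofs of the general case. The first \cite{ABDKS1} combines deformations of $Y$ with the $x$--$y$ swap relation and its compatibility with KP \cite{ABDKS3}, extending their argument in genus zero \cite{ABDKS4}. The second \cite{ABDKS2} realizes the correlators in a blobbed topological recursion with Krichever's differentials as blobs, and shows that convolution of systems of differentials preserves KP integrability. Both proofs transport integrability from situations where it was established beforehand. Both also cover degenerate ramification, which lies outside the setting of \cite{BE} and is not treated here.

We return to the strategy of \cite[Section~7]{BE}, where the conjecture is reduced to the vanishing of residues at the ramification points, and we prove that vanishing directly. The external inputs are the classical properties of the prime form, and the symmetry and pole structure of the forms $\omega_n^{(g)}$. We do not use the $x$--$y$ swap, sums over graphs, the Witten--Kontsevich theorem or the Fay identity.

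Several ideas are borrowed. Deriving differential equations for wave functions from the loop equations, as in Lemma~\ref{lem:stable}, is the method used to quantize spectral curves in \cite{EG,EGMO}. Our operators $P$ and $Q$ are the Kac--Schwarz operators \cite{KS} of the Airy curve, in the canonical form of \cite{Ale}. The cancellation of monodromies by a lattice sum appears in \cite{BE,EM}, and for conformal blocks in \cite{ILT}. Givental \cite{Giv} checked bilinear equations one critical point at a time, relying there on the Witten--Kontsevich theorem. The step which is new, to our knowledge, is the nilpotency argument of Proposition~\ref{prop:local}, applied to the span of all the wave functions.

\subsection{Outline}

Sections~\ref{sec:geom} and~\ref{sec:tau} fix the notations and write the Tau function as a lattice sum. Section~\ref{sec:local} contains the local argument, in which Theta functions play no role. Hirota equations (Theorem~\ref{thm:main}) and self-replication (Corollary~\ref{cor:self}) are deduced in Section~\ref{sec:hirota}. A reader who only wants the result up to $o(1/N)$ may replace Sections~\ref{sec:loop}--\ref{sec:res} by the few lines of Appendix~\ref{app}.

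\section{The spectral curve}\label{sec:geom}

\subsection{Notations}

A spectral curve $\cS=(\cC,X,Y)$ consists of a compact connected Riemann surface of genus $\mathfrak g\ge0$, with a symplectic basis of cycles $(\cA_j,\cB_j)$, and two meromorphic functions. The zeroes of $\dd X$ are the ramification points. As in \cite{BE}, we assume that each of them is simple, and that $Y$ is holomorphic there with $\dd Y\ne0$. Near a ramification point, $p\mapsto\bar p$ is the non-trivial involution preserving $X$.

Let $\dd\bu=(\dd u_j)_j$ be the holomorphic forms normalized on the $\cA$-cycles, $\tau$ the matrix of periods, and $E$ the prime form \cite{Fay}. The latter is an antisymmetric $(-\frac12,-\frac12)$-form on the universal cover, which vanishes only above the diagonal. In a local coordinate $t$,
\begin{equation}\label{eq:Ediag}
E(z,w)=\frac{t(z)-t(w)}{\sqrt{\dd t(z)\,\dd t(w)}}\Big(1+O\big((t(z)-t(w))^2\big)\Big),
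\end{equation}
and, with signs depending only on the cycle,
\begin{equation}\label{eq:Emon}
E(z+\cA_j,w)=\pm E(z,w),\qquad E(z+\cB_j,w)=\pm e^{-\ii\pi\tau_{jj}-2\ii\pi\int_w^z\dd u_j}E(z,w).
\end{equation}
The Bergman kernel $B(z,w)=\dd_z\dd_w\ln E(z,w)$ satisfies
\begin{equation}\label{eq:B}
\int_w^zB(p,\cdot)=\dd_p\ln\frac{E(p,z)}{E(p,w)},\qquad \oint_{\cA_j}B(p,\cdot)=0,\qquad\oint_{\cB_j}B(p,\cdot)=2\ii\pi\,\dd u_j(p).
\end{equation}

\subsection{Topological recursion}

Set $\omega_1^{(0)}=Y\dd X$ and $\omega_2^{(0)}=B$. The forms $\omega_n^{(g)}$ with $n\ge1$ and $2g-2+n>0$, called \emph{stable}, are defined by
\begin{gather}
\omega_{n+1}^{(g)}(z_0,J)=\sum_a\Res_{p\to a}\frac{\frac12\int_{\bar p}^pB(z_0,\cdot)}{(Y(p)-Y(\bar p))\,\dd X(p)}\,R_n^{(g)}(p;J),\label{eq:TR}\\
R_n^{(g)}(p;J)=\omega_{n+2}^{(g-1)}(p,\bar p,J)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{1+|J_1|}^{(g_1)}(p,J_1)\,\omega_{1+|J_2|}^{(g_2)}(\bar p,J_2).\nonumber
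\end{gather}
Here $J$ is a set of $n$ variables, $a$ runs over the ramification points, and the prime removes the terms containing $\omega_1^{(0)}$. We use the following basic facts from \cite{EO}: the stable forms are symmetric and meromorphic, and in each variable they have poles only at the ramification points, no residues, and vanishing $\cA$-periods.

\subsection{Generating series}

By a \emph{chain} we mean a finite complex linear combination of paths in $\cC$ avoiding the ramification points. We write $[w,z]$ for a path from $w$ to $z$, and $\int_{\Gamma^n}$ for the integration of $n$ variables over a chain $\Gamma$. We introduce three formal power series in a variable $\hbar$:
\begin{gather*}
G(\Gamma)=\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_{\Gamma^n}\omega_n^{(g)},\\
W_\Gamma(p)=\sum_{\substack{g,n\ge0\\(g,n)\ne(0,0)}}\frac{\hbar^{2g-1+n}}{n!}\int_{\Gamma^n}\omega_{n+1}^{(g)}(p,\cdot),\qquad
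W_\Gamma(p,q)=\sum_{g,n\ge0}\frac{\hbar^{2g+n}}{n!}\int_{\Gamma^n}\omega_{n+2}^{(g)}(p,q,\cdot).
\end{gather*}
The constant term of $W_\Gamma(p)$ is $\int_\Gamma B(p,\cdot)$. By \eqref{eq:B}, it is a meromorphic form with at most simple poles, located at the endpoints of $\Gamma$. The constant term of $W_\Gamma(p,q)$ is $B(p,q)$. All the other coefficients are meromorphic with poles only at ramification points. If $\Gamma=\gamma+\lambda[o,q]$ and only $q$ varies, the symmetry of the forms gives
\begin{equation}\label{eq:var}
\dd_qG(\Gamma)=\lambda\Big(W_\Gamma(q)-\int_\Gamma B(q,\cdot)\Big),\qquad \dd_qW_\Gamma(p)=\lambda\,W_\Gamma(p,q),
\end{equation}
where the bracket stands for $W_\Gamma(q)$ with its constant term omitted.

\section{Tau function and spinor kernel}\label{sec:tau}

\subsection{Definition}

Fix $N\in\CC^*$ and $\mu,\nu\in\CC^{\mathfrak g}$. Let $\epsilon=\frac1{2\ii\pi}\oint_\cA Y\dd X$ and $\Lambda=\mathbb Z^{\mathfrak g}+\mu-N\epsilon$. For $\bn\in\Lambda$, set
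\[
c_\bn=\exp\Big(\ii\pi\,\bn\cdot\tau\bn+N\bn\cdot\oint_\cB Y\dd X+2\ii\pi(\bn-\mu+N\epsilon)\cdot\nu\Big).
\]
Let $\bz=(z_1,\dots,z_m)$ and $\bw=(w_1,\dots,w_m)$ be points of the universal cover, whose projections are distinct and are neither ramification points nor poles of $Y\dd X$. We put
\[
\gamma=\sum_{i=1}^m[w_i,z_i],\qquad \Delta(\bz|\bw)=\frac{\prod_{i<j}E(z_i,z_j)E(w_j,w_i)}{\prod_{i,j}E(z_i,w_j)}.
\]
Let $\Phi$ be a primitive of $Y\dd X$. If $Y\dd X$ has residues, we fix a determination of $\Phi$ at each point.

\begin{definition}
The Tau function shifted by $\bz$ and $\bw$ is
\begin{equation}\label{eq:tau}
\cT(\bz|\bw)=\Delta(\bz|\bw)\,e^{N\sum_i(\Phi(z_i)-\Phi(w_i))}\sum_{\bn\in\Lambda}c_\bn\,e^{2\ii\pi\bn\cdot\int_\gamma\dd\bu}\,e^{G(\gamma+\bn\cdot\cB)}.
\end{equation}
For $m=0$ we write $\cT$. If $\sum_\bn c_\bn\neq0$, the spinor kernel is $\psi(z,w)=\cT(z|w)/\cT$.
\end{definition}

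This is a power series in $\hbar$. Each coefficient of $e^{G(\gamma+\bn\cdot\cB)}$ is a polynomial in $\bn$, and $\operatorname{Im}\tau>0$, so at each order the sum converges locally uniformly. As the stable forms have no residues, $G(\gamma+\bn\cdot\cB)$ depends on $\gamma$ only through the divisor $\sum_i(z_i-w_i)$ on the universal cover. Hence $\cT(\bz|\bw)$ is antisymmetric in $\bz$ and in $\bw$.

\subsection{Comparison with the original definition}\label{sec:compare}

The objects of \cite{BE} are recovered at $\hbar=1/N$. Indeed, in \cite[Definition~5.4]{BE} each derivative of the Theta function brings down a factor $\bn$, so the series exponentiates term by term:
\begin{equation}\label{eq:BE}
\cT[\cS]=\sum_{\bn\in\Lambda}e^{2\ii\pi(\bn-\mu+N\epsilon)\cdot\nu}\exp\Big(\sum_{g,l\ge0}\frac{N^{2-2g-l}}{l!}\int_{\Gamma^l}\omega_l^{(g)}\Big),\qquad\Gamma=\bn\cdot\cB,
\end{equation}
where $\omega_0^{(g)}=F_g$ are the free energies. The shifted function $\cT[\cS+\sum_i([z_i]-[w_i])]$ is defined there by Taylor's formula, the derivative of $\omega_l^{(g)}$ being $\int_\gamma\omega_{l+1}^{(g)}$ and $\epsilon$ being constant. This replaces $\Gamma$ by $\gamma+\bn\cdot\cB$ in \eqref{eq:BE}. The divergent factor $\exp(\frac12\int_{\gamma^2}B)$ is regularized by $\Delta(\bz|\bw)$, once a factor $\sqrt{\dd X}$ is attached to each point. By \eqref{eq:B}, the result is $Z\,\cT(\bz|\bw)$, where $Z=\exp(\sum_gN^{2-2g}F_g)$ cancels in all the identities below.

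The insertion operator acts by $\delta_z\omega_l^{(g)}=\omega_{l+1}^{(g)}(z,\cdot)$ and $\delta_z\epsilon=0$ \cite[Section~6.1]{BE}. Applying it to the exponent of \eqref{eq:BE}, we get
\begin{equation}\label{eq:delta}
N^{-1}\delta_z\big(Z\,\cT(\bz|\bw)\big)=Z\,\cT^z(\bz|\bw),
\end{equation}
where $\cT^z(\bz|\bw)$ is \eqref{eq:tau} with the factor $NY\dd X(z)+W_{\gamma+\bn\cdot\cB}(z)$ inserted in the sum.

\begin{remark}
In \cite{BE}, derivatives of the Theta function count as $O(1)$, so the order in $1/N$ there is our order in $\hbar$. We keep $\hbar$ and $N$ independent. This also makes the sign of the recursion kernel irrelevant: the opposite sign, which is the one printed in \cite{BE}, amounts to $\hbar\to-\hbar$.
\end{remark}

\subsection{Monodromies}

\begin{lemma}\label{lem:mon}
When $z_1$ goes around $\cA_j$ or $\cB_j$, the series $\cT(\bz|\bw)$ is multiplied by $\pm e^{2\ii\pi\mu_j}$ or $\pm e^{-2\ii\pi\nu_j}$ respectively, with the signs of \eqref{eq:Emon}. For $w_1$, the multipliers are the inverse ones.
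\end{lemma}

\begin{proof}
Let $\sigma=1$ if we move $z_1$, and $\sigma=-1$ if we move $w_1$. The chain $\gamma$ increases by $\sigma$ times the cycle. Along $\cA_j$, the series $G$ does not change, $\Delta$ takes a sign, and the exponentials produce $e^{2\ii\pi\sigma(N\epsilon_j+n_j)}=e^{2\ii\pi\sigma\mu_j}$. Along $\cB_j$, the factor $\Delta$ is multiplied by $\pm\exp(\ii\pi\tau_{jj}+2\ii\pi\sigma\int_\gamma\dd u_j)$. If $\mathbf e_j$ is the $j$-th basis vector, we have
\[
c_\bn\exp\Big(\ii\pi\tau_{jj}+2\ii\pi\sigma(\tau\bn)_j+\sigma N\oint_{\cB_j}Y\dd X\Big)=e^{-2\ii\pi\sigma\nu_j}\,c_{\bn+\sigma\mathbf e_j}.
\]
So the term $\bn$ of \eqref{eq:tau} becomes $\pm e^{-2\ii\pi\sigma\nu_j}$ times the term $\bn+\sigma\mathbf e_j$.
\end{proof}

\section{Analysis at a ramification point}\label{sec:local}

\subsection{Wave functions}

Fix a ramification point $a$. The primitive of $(Y(p)-Y(\bar p))\dd X(p)$ vanishing at $a$ is odd under the involution and has a triple zero. Writing it as $\frac43\zeta^3$, we obtain a coordinate $\zeta$ on a small disc $D$ centered at $a$, such that
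\[
\zeta(\bar p)=-\zeta(p),\qquad (Y(p)-Y(\bar p))\,\dd X(p)=2\zeta\,\dd x,\qquad\text{where } x=\zeta^2.
\]
In Section~\ref{sec:local}, we regard $W_\Gamma(p)$ and $W_\Gamma(p,q)$ as functions, by dividing by $\dd x$ in each variable. We fix a point $o\in D\setminus\{a\}$ and a trivialization of the half-forms at $o$. Paths $[o,z]$ are taken in $D\setminus\{a\}$.

\begin{definition}
For a sign $\sigma=\pm1$ and a chain $\gamma$, the \emph{wave function} $f_\gamma^\sigma$ is defined for $z$ near $a$ by
\begin{equation}\label{eq:wave}
f_\gamma^\sigma(z)\sqrt{\dd x(z)}=\frac1{E(z,o)}\exp\Big(\sigma\int_a^z\!\int_\gamma B+G(\Gamma)\Big),\qquad\Gamma=\gamma+\sigma[o,z].
\end{equation}
We expand it at $z=a$ as an element of $\zeta^{-1/2}\CC((\zeta))[[\hbar]]$. In this space, convergence means convergence of the coefficient of each monomial in $\zeta$ and $\hbar$. We denote by $V_\sigma$ the closure of the $\CC[x,\hbar]$-module spanned by the $f_\gamma^\sigma$, for all chains $\gamma$.
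\end{definition}

The poles of \eqref{eq:wave} at $z=a$ come only from $G(\Gamma)$, which involves finitely many stable forms at each order. So there are integers $d_0\le d_1\le\cdots$, independent of $\gamma$, such that
\begin{equation}\label{eq:bound}
\text{the coefficient of $\hbar^k$ in $\zeta^{1/2}f$ has a pole of order at most $d_k$}
\end{equation}
for every wave function $f$. The same bound then holds for every $f\in V_\sigma$.

\subsection{Loop equations}\label{sec:loop}

The next lemma is the generating form of the usual linear and quadratic loop equations \cite{BEO,EO}. We include its short proof.

\begin{lemma}\label{lem:loop}
For any chain $\Gamma$, the coefficients of the series
\begin{gather*}
L_1=W_\Gamma(p)+W_\Gamma(\bar p),\\
L_2=\hbar\big(W_\Gamma(p)W_\Gamma(\bar p)+W_\Gamma(p,\bar p)\big)+\zeta(p)\big(W_\Gamma(\bar p)-W_\Gamma(p)\big)
\end{gather*}
are functions of $\xi=x(p)$ which are holomorphic at $\xi=0$.
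\end{lemma}

\begin{proof}
Let $(g,n)\ne(0,0)$. The $1$-form $R_n^{(g)}(p;J)/(2\zeta\,\dd x)$ is odd under $p\mapsto\bar p$. Up to terms holomorphic at $z_0=a$, the numerator in \eqref{eq:TR} is $\sum_{k\text{ odd}}\zeta(p)^k\zeta(z_0)^{-k-1}\dd\zeta(z_0)$. So the recursion says that $\omega_{n+1}^{(g)}(\cdot,J)$ has the same polar part at $a$ as this $1$-form. For $(g,n)=(0,1)$ this remains true, as both polar parts vanish. Integrating $J$ over $\Gamma$ and summing over $(g,n)$, we find
\[
W_\Gamma(p)=\frac\hbar{2\zeta}\big(W_\Gamma(p)W_\Gamma(\bar p)+W_\Gamma(p,\bar p)\big)+\frac{\eta(\zeta)}\zeta,\qquad\zeta=\zeta(p),
\]
with $\eta$ holomorphic at $0$ at each order. Therefore $L_1=(\eta(\zeta)-\eta(-\zeta))/\zeta$ and $L_2=-\eta(\zeta)-\eta(-\zeta)$, which are even and holomorphic.
\end{proof}

\subsection{Two differential operators}

Consider the operators
\[
P_\sigma=\hbar\partial_x+\sigma\zeta,\qquad Q_\sigma=\partial_x\circ P_\sigma+\sigma\zeta\partial_x=\hbar\partial_x^2+\sigma(\partial_x\circ\zeta+\zeta\partial_x).
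\]
They satisfy
\begin{equation}\label{eq:PQ}
P_\sigma^2=x+\hbar Q_\sigma,\qquad[P_\sigma,x]=\hbar,\qquad[Q_\sigma,x]=2P_\sigma,\qquad[Q_\sigma,P_\sigma]=1.
\end{equation}
The first two relations are immediate, and they imply the other two.

\begin{lemma}\label{lem:stable}
$V_\sigma$ is stable under $P_\sigma$ and $Q_\sigma$.
\end{lemma}

\begin{proof}
Let $f=f_\gamma^\sigma(z)$ and $\Gamma=\gamma+\sigma[o,z]$. We write $x=x(z)$, $\zeta=\zeta(z)$ and $\xi=x(p)$, and a prime denotes the total derivative with respect to $x$.

\emph{Step 1: insertions.} For $p\in D\setminus\{a\}$, let $\nabla_p$ be the operation which replaces $\gamma$ by $\gamma+\lambda[o,p]$ and applies $\partial_{x(p)}\partial_\lambda|_{\lambda=0}$. It is an iterated limit of difference quotients, so it sends a family of elements of the closed space $V_\sigma$ to an element of $V_\sigma$. Assume that $p$ is neither $o$ nor an endpoint of $\gamma$. From \eqref{eq:var} and \eqref{eq:wave}, we get for $q\ne p$
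\[
\nabla_pf=\big(W_\Gamma(p)-C(p)\big)f,\qquad\nabla_qW_\Gamma(p)=W_\Gamma(p,q).
\]
Here $C(p)\,\dd x(p)=\int_\gamma B(p,\cdot)+\sigma\int_o^aB(p,\cdot)$, so $C(p)$ is a number independent of $z$ and $\hbar$. Thus $W_\Gamma(p)f\in V_\sigma$.

Choose $r>0$ such that the closed disc $\{|\xi|\le r\}$ lies in $D$ and meets neither $\gamma$ nor $o$, and let $|\xi|=r$. Applying $\nabla_{\bar p}$ to $W_\Gamma(p)f$ shows that $\big(W_\Gamma(p)W_\Gamma(\bar p)+W_\Gamma(p,\bar p)\big)f\in V_\sigma$. Hence $L_1(\xi)f$ and $L_2(\xi)f$ belong to $V_\sigma$ for each $\xi$ on this circle.

\emph{Step 2: expansion at $\xi=x$.} Let $0<|x|<r$. Equations \eqref{eq:Ediag}, \eqref{eq:B} and \eqref{eq:var} give, as $p\to z$,
\[
W_\Gamma(p)=\frac\sigma{\xi-x}+\sigma\frac{f'}f+O(\xi-x).
\]
The functions $W_\Gamma(\bar p)$ and $W_\Gamma(p,\bar p)$ are regular at $p=z$. Set $\rho=W_\Gamma(\bar z)$. Since $\Gamma$ also depends on $z$, equation \eqref{eq:var} gives $\rho'=\partial_\xi W_\Gamma(\bar p)|_{p=z}+\sigma W_\Gamma(z,\bar z)$. Substituting in $L_1$ and in
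\[
L_2=W_\Gamma(p)\big(\hbar W_\Gamma(\bar p)-\zeta(p)\big)+\hbar W_\Gamma(p,\bar p)+\zeta(p)W_\Gamma(\bar p),
\]
we obtain
\[
L_1f=\frac{\sigma f}{\xi-x}+f_1+O(\xi-x),\qquad L_2f=\frac{f_2}{\xi-x}+f_3+O(\xi-x),
\]
where
\[
f_1=\sigma f'+\rho f,\qquad f_2=\sigma(\hbar\rho-\zeta)f,\qquad f_3=f_2'+\zeta\rho f.
\]
Eliminating $\rho$ yields
\begin{equation}\label{eq:elim}
P_\sigma f=\sigma\hbar f_1-f_2,\qquad Q_\sigma f=\sigma P_\sigma f_1-f_3.
\end{equation}

\emph{Step 3: Cauchy's formula.} By Lemma~\ref{lem:loop}, the only pole of $L_1$ and $L_2$ in $\{|\xi|\le r\}$ is at $\xi=x$. Consequently
\[
f_2=\oint_{|\xi|=r}\frac{\dd\xi}{2\ii\pi}\,L_2f,\qquad
f_3=\oint_{|\xi|=r}\frac{\dd\xi}{2\ii\pi}\,\frac{L_2f}{\xi-x}=\sum_{j\ge0}x^j\oint_{|\xi|=r}\frac{\dd\xi}{2\ii\pi}\,\frac{L_2f}{\xi^{j+1}},
\]
and $f_1$ is given by the last formula with $L_1$ in place of $L_2$. By Step~1, and because $V_\sigma$ is a closed $\CC[x]$-module, $f_1$, $f_2$ and $f_3$ lie in $V_\sigma$.

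The first equation in \eqref{eq:elim} now gives $P_\sigma f\in V_\sigma$. As $P_\sigma$ is continuous and $[P_\sigma,x]=\hbar$, it preserves $V_\sigma$. The second equation then gives $Q_\sigma f\in V_\sigma$. As $Q_\sigma$ is continuous and $[Q_\sigma,x]=2P_\sigma$, it preserves $V_\sigma$ too.
\end{proof}

\subsection{Vanishing of the residue}\label{sec:res}

\begin{proposition}\label{prop:local}
For all $f\in V_+$ and $h\in V_-$, we have $\Res_{z\to a}fh\,\dd x=0$.
\end{proposition}

\begin{proof}
Suppose not. Let $k$ be the smallest integer such that the coefficient of $\hbar^k$ in this residue is a non-zero bilinear form $b(f,h)$ on $V_+\times V_-$. By minimality, $b(\hbar f,h)=0$ for all $f$ and $h$. Write $P=P_+$ and $Q=Q_+$. Lemma~\ref{lem:stable} ensures that all the arguments of $b$ below lie in $V_+\times V_-$.

Since $P^2=x+\hbar Q$, we have $b(P^2f,h)=b(f,xh)$, and thus $b(P^{2j}f,h)=b(f,x^jh)$. By \eqref{eq:bound}, this vanishes for all $f$ and $h$ when $j\ge d_k$. Let $n\ge1$ be the smallest integer such that $b(P^nf,h)=0$ for all $f$ and $h$. Integration by parts gives $b(Qf,h)=b(f,Q_-h)$, and \eqref{eq:PQ} gives $[Q,P^n]=nP^{n-1}$. Hence
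\[
n\,b(P^{n-1}f,h)=b(P^nf,Q_-h)-b(P^nQf,h)=0
\]
for all $f$ and $h$. This contradicts the choice of $n$ if $n>1$, and $b\ne0$ if $n=1$.
\end{proof}

\section{Hirota equations}\label{sec:hirota}

\subsection{Determinantal form}

\begin{theorem}\label{thm:main}
For every spectral curve as in Section~\ref{sec:geom}, all $N$, $\mu$, $\nu$, and every $m\ge1$, we have to all orders in $\hbar$
\[
\cT^{m-1}\,\cT(z_1,\dots,z_m|w_1,\dots,w_m)=\det_{1\le i,j\le m}\cT(z_i|w_j).
\]
\end{theorem}

The case $m=2$ is the Hirota equation of \cite[Conjecture~7.4]{BE}. Its constant term in $\hbar$ is the Fay identity.

\begin{proof}
Consider the $1$-form in $z$
\[
\Xi(z)=\cT(z_1|z)\,\cT(z,z_2,\dots,z_m|\bw).
\]
The factors $e^{\mp N\Phi(z)}$ cancel, and so do the multipliers of Lemma~\ref{lem:mon}. At each order in $\hbar$, the form $\Xi$ is therefore meromorphic on $\cC$. Its poles can only be $z_1$, the $w_j$, and the ramification points.

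Let $z$ be near a ramification point $a$. Take $\sigma=-1$ for the first factor of $\Xi$ and $\sigma=1$ for the second. In the term $\bn$ of \eqref{eq:tau}, write $\gamma+\bn\cdot\cB=\gamma'+\sigma[o,z]$ with $\gamma'$ independent of $z$. By \eqref{eq:B},
\[
\dd_z\ln\Big(E(z,o)\,\Delta\,e^{2\ii\pi\bn\cdot\int_\gamma\dd\bu}\Big)=\sigma\int_{\gamma'}B(z,\cdot).
\]
So this term is $e^{\sigma N\Phi(z)}f_{\gamma'}^\sigma(z)\sqrt{\dd x(z)}$, up to a factor independent of $z$. Proposition~\ref{prop:local}, applied to each pair of terms, shows that $\Xi$ has no residue at $a$.

The remaining residues are read from \eqref{eq:tau}. As $z\to z_1$, we have $\cT(z_1|z)=\cT/E(z_1,z)+O(1)$. As $z\to w_j$,
\[
\cT(z,z_2,\dots,z_m|\bw)=\frac{(-1)^{j-1}}{E(z,w_j)}\,\cT(z_2,\dots,z_m|\bw\setminus w_j)+O(1).
\]
This is immediate for $j=1$, and follows by antisymmetry for the other $j$. Since the residues of $\Xi$ add up to zero,
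\[
\cT\;\cT(\bz|\bw)=\sum_{j=1}^m(-1)^{j-1}\,\cT(z_1|w_j)\,\cT(z_2,\dots,z_m|\bw\setminus w_j).
\]
The theorem follows by induction on $m$, expanding the determinant along its first row.
\end{proof}

\subsection{Self-replication}

\begin{corollary}\label{cor:self}
Equation \eqref{eq:intro} holds to all orders in $1/N$.
\end{corollary}

\begin{proof}
By \eqref{eq:B}, adding a pair of points $(z'|z)$ to $(\bz|\bw)$ multiplies $\Delta$ by $E(z',z)^{-1}\exp\int_z^{z'}\!\int_\gamma B$. Together with \eqref{eq:var}, this shows that the term $\bn$ of \eqref{eq:tau} is multiplied, as $z'\to z$, by
\[
\frac1{E(z',z)}+NY\dd X(z)+W_{\gamma+\bn\cdot\cB}(z)+o(1).
\]
In other words, $\cT(z',\bz|z,\bw)=\cT(\bz|\bw)/E(z',z)+\cT^z(\bz|\bw)+o(1)$. We insert this in the case $m=2$ of Theorem~\ref{thm:main},
\[
\cT\;\cT(z',z_1|z,z_2)-\cT(z'|z)\,\cT(z_1|z_2)=-\cT(z_1|z)\,\cT(z'|z_2).
\]
The poles at $z'=z$ cancel, and the limit is
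\begin{equation}\label{eq:inf}
\cT\;\cT^z(z_1|z_2)-\cT^z\;\cT(z_1|z_2)=-\cT(z_1|z)\,\cT(z|z_2).
\end{equation}
Dividing by $\cT^2$ and using \eqref{eq:delta}, we obtain \eqref{eq:intro}.
\end{proof}

Corollary~\ref{cor:self} is Conjecture~7.1 of \cite{BE}, and its first two orders are Proposition~A.1 there. Equation \eqref{eq:inf} is Conjecture~7.3. Conjecture~7.2 states that the residues of $\Xi$ at the ramification points add up to zero for $m=2$ and $w_1=z_1$, and the argument above shows that each of them vanishes.

\section{Conclusion}

The proof separates the roles of the two ingredients of the Tau function. The loop equations remove the residues at the ramification points, for each pair of terms of the lattice sums separately. The sum over the lattice only serves to make $\Xi$ single-valued.

Simple ramification enters through the relation $P_\sigma^2=x+\hbar Q_\sigma$. At a point where $r$ sheets meet, one may try to use the higher loop equations and a relation of degree $r$ in the same way. We have not carried this out, and for such curves we refer to \cite{ABDKS1,ABDKS2}.

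\appendix
\section{The residue up to $o(1/N)$, by hand}\label{app}

We check directly that $\Res_{z\to a}f_{\gamma_+}^+f_{\gamma_-}^-\dd x=O(\hbar^2)$. This is all that Section~\ref{sec:hirota} needs in order to give \cite[Proposition~A.1]{BE}.

Let $\beta_a=B(\cdot,q)/\dd\zeta(q)|_{q=a}$. The recursion gives $\omega_3^{(0)}=-\frac12\sum_{a'}\beta_{a'}^{\otimes3}$, summed over the ramification points, so
\[
G(\Gamma)=\hbar\int_\Gamma\omega_1^{(1)}-\frac\hbar{12}\sum_{a'}\Big(\int_\Gamma\beta_{a'}\Big)^3+O(\hbar^2).
\]
Put $\Gamma_\sigma=\gamma_\sigma+\sigma[o,z]$ and $I_\sigma=\int_{\Gamma_\sigma}\beta_a$. Let $e_\sigma(\zeta)\sqrt{\dd\zeta}$ be the value of \eqref{eq:wave} at $\hbar=0$. It is holomorphic at $a$, which settles the order $\hbar^0$.

The chain $\Gamma_++\Gamma_-$ does not depend on $z$. So $\omega_1^{(1)}$ contributes a constant to $G(\Gamma_+)+G(\Gamma_-)$, and $s=I_++I_-$ is constant. The points $a'\ne a$ contribute holomorphic terms. As $I_+^3+I_-^3=s^3-3sI_+I_-$, it remains to see that $(I_+e_+)(I_-e_-)\,\dd\zeta$ has no residue. Equations \eqref{eq:Ediag} and \eqref{eq:B} give
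\[
\sigma I_\sigma=-\frac1\zeta+\frac{\partial_\zeta e_\sigma(0)}{e_\sigma(0)}+O(\zeta),\qquad\text{hence}\qquad\sigma I_\sigma e_\sigma=-\frac{e_\sigma(0)}\zeta+O(\zeta).
\]
The product of two such series has no term in $1/\zeta$.\qed

\end{document}
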